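\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\bq}{\overline{\mathbb{Q}}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\geom}{\mathrm{geom}}

\begin{document}
\title{Independent zeros of $L$-functions attached to moments of $\ell$-adic sheaves}
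\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L$-functions of the Schur powers of an irreducible lisse $\ell$-adic sheaf over a fixed finite field. We show that the number of multiplicatively independent zeros and poles of these functions is bounded if and only if the geometric monodromy group is finite. In particular, the symmetric power $L$-functions of every non-isotrivial elliptic curve over a global function field have arbitrarily many linearly independent zeros, which is a weak form of the linear independence hypothesis. It also follows that, in any given characteristic, no finite list of varieties or modular forms expresses all the moments of Kloosterman sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $E$ be a non-isotrivial elliptic curve over a global function field with constant field $\Fq$. By the work of Grothendieck and Deligne \cite{Del80}, for $k\geq 1$ the \textit{$k$-th symmetric power $L$-function} of $E$ is a polynomial
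$$L(\Sym^kE,T)=\prod_j\bigl(1-q^{(k+1)/2}e^{i\theta_{k,j}}T\bigr)$$
with real angles $\theta_{k,j}$. The \textit{linear independence hypothesis} asks that the zeros of an $L$-function satisfy no $\Q$-linear relations other than the obvious ones. For symmetric powers over $\Q$, it underlies Sarnak's analysis \cite{Sar} of the bias in the signs of Frobenius traces. Cha, Fiorilli and Jouve \cite{CFJ16} carried that analysis over to function fields.

Let $r_k(E)$ be the dimension of the $\Q$-vector space spanned by the $\theta_{k,j}$ in $\mathbb{R}/\Q\pi$. A first question in the direction of the hypothesis is whether $r_k(E)$ is unbounded when $E$ and $q$ are fixed.

\begin{exe}
The following results give some context for this question.
\begin{itemize}
\item Linear independence holds for most members of suitable families of $L$-functions of fixed degree when $q\to\infty$, by Kowalski \cite{Kow} and Cha--Fiorilli--Jouve \cite{CFJ17}. These results do not apply to a given curve.
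\item Large degree does not imply independence. For Ulmer's curves $y^2+xy=x^3-t^d$ with $d\mid p^n+1$, the degree of $L(E,T)$ grows with $d$, while $r_1(E)=0$; see \cite{Ulm,CFJ16}.
\item The same question can be asked for the symmetric power moments of Kloosterman sums. For $k\leq 8$, each moment is expressed by powers of $p$, Dirichlet characters and at most one modular form; see \cite{Yun} and the references there. For general $k$, the moments come from motives of growing dimension \cite{FSY}. This does not exclude that, at a given prime, all their Frobenius eigenvalues are monomials in a few numbers.
\end{itemize}
\end{exe}

To our knowledge, for general $E$ it was not even known whether the angles for all $k$ together span a space of infinite dimension. We answer the question for every $E$, as a case of a theorem on arbitrary $\ell$-adic sheaves.

\subsection{Moments of $\ell$-adic sheaves}

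Let $U$ be a smooth geometrically connected variety over $\Fq$, let $\ell\neq p$, and let $\sF$ be a lisse $\bq_\ell$-sheaf of rank $n$ on $U$. We write $G_\geom$ for its geometric monodromy group. For a partition $\lambda$ with at most $n$ parts, $\sF^\lambda$ denotes the corresponding Schur power, so that $\sF^{(k)}=\Sym^k\sF$.

\begin{defn}
The \textit{moments} of $\sF$ and their \textit{$L$-functions} are
$$S^\lambda(q^m)=\sum_{x\in U(\mathbb{F}_{q^m})}\mathrm{Tr}(\Frob_x\mid\sF^\lambda),\qquad L(\sF^\lambda,T)=\exp\Bigl(\sum_{m\geq1}S^\lambda(q^m)\frac{T^m}{m}\Bigr).$$
These are rational functions. The \textit{multiplicative rank} of a rational function with value $1$ at $T=0$ is the rank of the multiplicative group generated by its reciprocal zeros and poles.
\end{defn}

Eigenvalues that cancel between cohomology groups of different parity are not counted, so the multiplicative rank depends only on the moments.

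\subsection{Main results}

\begin{thm}\label{thm:main}
Assume that $\sF$ is irreducible. The following conditions are equivalent.
\begin{enumerate}
\item The group $G_\geom$ is finite.
\item The reciprocal zeros and poles of all the $L(\sF^\lambda,T)$ lie in one finitely generated group.
\item The multiplicative rank of $L(\sF^\lambda,T)$ is bounded independently of $\lambda$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:ranktwo}
Assume that $\sF$ is irreducible of rank $2$ and that $G_\geom$ is infinite. Then, for every $R$, the set of $k$ such that $L(\Sym^k\sF,T)$ has multiplicative rank greater than $R$ has positive upper density.
\end{thm}

\begin{cor}\label{cor:elliptic}
For every non-isotrivial $E$ and every $R$, the set of $k$ with $r_k(E)>R$ has positive upper density. In particular, the splitting fields of the polynomials $L(\Sym^kE,T)$ have unbounded degree.
\end{cor}

Theorem~\ref{thm:main} also determines which families have closed formulas for all their moments.

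\begin{cor}\label{cor:formulas}
Let $\sF$ be irreducible. Suppose that there is an integer $R$ such that, for each $\lambda$, one can find $\beta_1,\ldots,\beta_R\in\bq_\ell^\times$ and a Laurent polynomial $P$ with
$$S^\lambda(q^m)=P(\beta_1^m,\ldots,\beta_R^m)\quad\text{for all }m\geq1.$$
Then $G_\geom$ is finite. In particular, no such formulas exist for the Kloosterman sheaves $\mathrm{Kl}_n$, for any $n\geq2$ and any $p$.
\end{cor}

These results fall short of the full linear independence hypothesis. We do not show that $r_k(E)$ tends to infinity along all $k$, and the proof gives no rate of growth. The proof uses crystalline companions. Their existence is a theorem of Abe \cite{Abe} when $U$ is a curve, which covers elliptic curves and Kloosterman sums, and of Kedlaya \cite{Ked} in higher dimension.

\subsection{Idea of the proof}

\subsubsection{Interpolating the moments}
For a suitable exterior power of $\sF$, the zeros and poles of small $p$-adic valuation of the $k$-th moment are those of one of Dwork's unit root $L$-functions. By Wan \cite{Wan} and Grosse-Kl\"onne \cite{GK}, these form a meromorphic family in a $p$-adic variable $k$. We show that the coefficients of this family generate a field of infinite transcendence degree when $G_\geom$ is infinite.

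\subsubsection{Weil numbers in analytic families}
The main step is Theorem~\ref{thm:family}, which bounds this transcendence degree by the multiplicative rank of the specializations. It rests on two facts. First, analytic functions whose values at the integers are multiplicatively dependent Weil numbers, of bounded degree and linear height, are themselves dependent modulo constants. Second, the heights of the values of a nonconstant function of this kind cannot grow at too small a linear rate.

The principle that a $p$-adic family of Weil numbers subject to arithmetic restrictions must have a special form is due to Hida \cite{Hid}, in his study of Hecke fields. For the first fact, we count points in blocks as Habegger and Pila do \cite{HP}, using the $p$-adic counting theorem of Cluckers--Comte--Loeser \cite{CCL}. For the second, we use Schneider's method of auxiliary polynomials.

\subsection{Organization of the article}
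Section~\ref{sec:weil} proves the two facts above, and Section~\ref{sec:family} deduces Theorem~\ref{thm:family}. Section~\ref{sec:unit} constructs the family attached to a sheaf and shows that its transcendence degree is infinite. The main results are proved in Section~\ref{sec:proofs}.

\section{Weil numbers in analytic families}\label{sec:weil}

This section concerns analytic functions on the closed unit disc and their values at positive integers. We fix an embedding $\bq\subset\Cp$, and normalize the valuation by $v(p)=1$. The letter $K$ denotes a finite extension of $\Q_p$, and $K\langle z\rangle$ is the Tate algebra. Recall that a nonzero element of a Tate algebra in one variable has finitely many zeros, and that a unit has constant valuation. \textit{Almost all} integers means all positive integers outside a set of density zero.

\subsection{Weil numbers}

A \textit{Weil number} is an element $\alpha\in\bq^\times$ which is a unit at all finite places not above $p$, and whose complex conjugates all have the same absolute value. Weil numbers form a group, stable under Galois conjugation and extraction of roots. The \textit{size} of $\alpha$ is
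$$\|\alpha\|=\max_{\sigma\in\Gal(\bq/\Q)}|v(\sigma\alpha)|.$$
We have $\|\alpha\beta\|\leq\|\alpha\|+\|\beta\|$ and $\|\alpha^a\|=|a|\,\|\alpha\|$. By the product formula, the absolute logarithmic height satisfies
\begin{equation}\label{eq:height}
h(\alpha)\leq2\|\alpha\|\log p.
\end{equation}
Hence Weil numbers of size $0$ are roots of unity, and there are finitely many Weil numbers of bounded degree and size.

\begin{lem}\label{lem:cramer}
Let $\alpha_1,\ldots,\alpha_n$ be multiplicatively dependent Weil numbers of degree at most $D$ and size at most $B$, with $B\geq1$. Then $\prod\alpha_i^{a_i}$ is a root of unity for some nonzero $a\in\Z^n$ with $\max|a_i|\leq c(n,D)B^n$.
\end{lem}

\begin{proof}
The integer matrix $(D!\,v(\sigma\alpha_i))_{\sigma,i}$ has rank less than $n$, and its entries are bounded by $D!\,B$. Cramer's rule gives a vector $a$ of the required size in its kernel.
\end{proof}

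\subsection{Linear relations between values}

A \textit{block} in $\Q_p^n$ is the empty set, a point, or a smooth subanalytic set of pure dimension $d>0$ contained in a smooth semialgebraic set of pure dimension $d$. In the last case the block is open in that set. So every block is a countable union of semialgebraic sets.

\begin{thm}[{\cite[\S4.2]{CCL}; see also \cite[\S5]{CL}}]\label{thm:counting}
Let $X\subset\Z_p^n$ be subanalytic and $\varepsilon>0$. There are a constant $c$ and a subanalytic family of blocks contained in $X$ such that, for every $B>1$, the points of $X\cap\Q^n$ of multiplicative height at most $B$ lie in at most $cB^\varepsilon$ blocks of the family.
\end{thm}

\begin{lem}\label{lem:linear}
Let $f_1,\ldots,f_n\in K\langle z\rangle$ be linearly independent over $\Q(z)$, and let $C\geq1$. For almost all $k$, there is no nonzero $a\in\Z^n$ with $\max|a_i|\leq k^C$ and $\sum a_if_i(k)=0$.
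\end{lem}

\begin{proof}
Using a basis of $K$ over $\Q_p$, regard $f_i$ as a vector $(f_{ij})_j$ with entries in $\Q_p\langle z\rangle$. Let $\Omega$ be the fraction field of $\Q_p\langle z\rangle$, and $\Omega_0$ the algebraic closure of $\Q_p(z)$ in $\Omega$. Write
$$f_{ij}=\sum_lr_{ijl}\,g_l,$$
where $r_{ijl}\in\Omega_0$ and the $g_l\in\Omega$ are linearly independent over $\Omega_0$. The vectors $r_i=(r_{ijl})_{j,l}$ are linearly independent over $\Q(z)$. We exclude the finitely many poles of the $r_{ijl}$, and consider the subanalytic set
$$X=\Bigl\{(z,a)\in\Z_p\times\Z_p^n\ \Big|\ \sum a_if_i(z)=0,\ \sum a_ir_i(z)\neq0\Bigr\}.$$

We claim that every semialgebraic subset of $X$ has finite projection to the $z$-line. Otherwise it has a semialgebraic section $z\mapsto a(z)$ over a disc. On a smaller disc, the $a_i(z)$ are analytic and algebraic over $\Q_p(z)$; see \cite{SvdD}. Since $\Omega_0$ is algebraically closed in $\Omega$, the fields $\Omega$ and $\Omega_0(a_1,\ldots,a_n)$ are linearly disjoint over $\Omega_0$. The relation $\sum a_if_i=0$ therefore gives $\sum a_ir_i=0$, contrary to the definition of $X$.

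A block contained in $X$ thus has countable projection. A countable subanalytic subset of $\Z_p$ is finite, and the finite members of a subanalytic family have bounded cardinality \cite[\S3]{DvdD}. By Theorem~\ref{thm:counting} with $\varepsilon=1/(2C)$, only $O(B^{1/2})$ integers $k\leq B$ occur in a point $(k,a)\in X\cap\Z^{n+1}$ with $\max|a_i|\leq k^C$.

It remains to show that the vectors $r_i(k)$ are linearly independent over $\Q$ for almost all $k$. Their entries lie in a field $K_0(z,\theta)$, with $K_0\subset\Q_p$ finitely generated over $\Q$ and $\theta\in\Omega_0$ algebraic over $K_0(z)$. Let $P(z,Y)$ be the minimal polynomial of $\theta$, of degree $d$. For a common denominator $\delta\in K_0[z]$, we can write
$$\delta\, r_i=\sum_{b<d}\sum_cm_{ibc}(z)\,\theta^b\omega_c,$$
where the $\omega_c\in K_0$ are linearly independent over $\Q$ and the $m_{ibc}$ are vectors over $\Q[z]$. The vectors $m_i=(m_{ibc})_{b,c}$ are linearly independent over $\Q(z)$, so the $m_i(k)$ are linearly independent over $\Q$ for large $k$. By Hilbert's irreducibility theorem \cite[Ch.\,9]{Lan}, the polynomial $P(k,Y)$ is irreducible over $K_0$ for almost all $k$. For these $k$, the numbers $\theta(k)^b\omega_c$ are linearly independent over $\Q$, and the assertion follows.
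\end{proof}

\subsection{Multiplicative relations between values}

\begin{prop}\label{prop:dependence}
Let $\alpha_1,\ldots,\alpha_n$ be units of $K\langle z\rangle$. Suppose that, for almost all $k$, the $\alpha_i(k)$ are multiplicatively dependent Weil numbers of degree at most $D$ and size at most $Ck$. Then $\prod\alpha_i^{e_i}$ is constant for some nonzero $e\in\Z^n$.
\end{prop}

\begin{proof}
After multiplying the $\alpha_i$ by rational powers of $p$, and enlarging $K$, $C$ and $D$, we may assume that $v(\alpha_i)=0$. The values remain multiplicatively dependent. The functions $\log\alpha_i$ belong to $K\langle z\rangle$. By Lemmas~\ref{lem:cramer} and~\ref{lem:linear}, they satisfy a relation
$$\sum P_i(z)\log\alpha_i(z)=0$$
with $P_i\in\Z[z]$ not all zero. So $\prod\alpha_i(k)^{P_i(k)}$ is a root of unity for every $k$.

Let $d=\max\deg P_i$, and let $e_i$ be the coefficient of $z^d$ in $P_i$. For almost all $k$, we obtain
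$$k^d\,\Bigl\|\prod\alpha_i(k)^{e_i}\Bigr\|\leq\sum|P_i(k)-e_ik^d|\,\|\alpha_i(k)\|=O(k^d).$$
These values of $\prod\alpha_i^{e_i}$ have bounded size and degree. One of them is thus taken infinitely often, and the function is constant.
\end{proof}

\subsection{A lower bound for the growth of sizes}

In the next statement, it is essential that $\varepsilon$ does not depend on $f$ or $c$.

\begin{prop}\label{prop:gap}
For every $D\geq1$ there is $\varepsilon=\varepsilon(p,D)>0$ with the following property. Let $f\in\Cp\langle z\rangle$ and $c\in\bq^\times$. Suppose that, for almost all $k$, the number $f(k)$ is algebraic of degree at most $D$ and $f(k)/c$ is a Weil number of size at most $\varepsilon k$. Then $f$ is constant.
\end{prop}

\begin{proof}
For an integer $J>2D$, put
$$\eta=2D/J,\qquad\varepsilon_1=3\varepsilon\log p,\qquad\delta=\eta\log(e/\eta)+JD\varepsilon_1.$$
We choose $J$ large, and then $\varepsilon$ small, so that
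\begin{equation}\label{eq:choice}
3D\delta+\eta\log p<\frac{\log p}{2p}.
\end{equation}
Multiplying $f$ and $c$ by a power of $p$, we may assume that $f$ has Gauss norm at most $1$. By \eqref{eq:height}, there is a set $I$ of density one on which the hypotheses hold and $h(f(k))\leq\varepsilon_1k$.

Let $B$ be a large integer. We look for integers $c_{ab}$, not all zero, such that
$$\Phi(z)=\sum_{0\leq a\leq\eta B}\ \sum_{0\leq b<J}c_{ab}\binom{z}{a}f(z)^b$$
vanishes at all $k\in I$ with $k<B$. For such $k$, the minimal polynomial of $f(k)$ over $\Z$ has coefficients bounded by $H=2^De^{D\varepsilon_1B}$. We reduce the powers $f(k)^b$ modulo this polynomial, and multiply by the $J$-th power of its leading coefficient. The condition $\Phi(k)=0$ becomes at most $D$ linear equations with integer coefficients bounded by $(e/\eta)^{\eta B}(2H)^J$. In total there are at most $DB$ equations and more than $2DB$ unknowns. Siegel's lemma gives a solution with
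$$\log|c_{ab}|\leq\delta B+O(\log B).$$

Let $k\in I$ with $k\geq B$, and assume that $\Phi$ vanishes at all smaller elements of $I$. If $B$ is large, at least $k/(2p)$ of them are congruent to $k$ modulo $p$. The Gauss norm of $\Phi$ is at most $p^{\eta B}$. Dividing by the corresponding linear factors, we find
$$\log|\Phi(k)|_p\leq\Bigl(\eta-\frac1{2p}\Bigr)k\log p.$$
On the other hand, $\Phi(k)$ has degree at most $D$ and height at most $2\delta k+O(\log k)\leq3\delta k$. If it were nonzero, Liouville's inequality would give $\log|\Phi(k)|_p\geq-3D\delta k$, contrary to \eqref{eq:choice}. By induction, $\Phi$ vanishes on $I$. Hence $\Phi=0$.

As $f\neq0$, we obtain an equation $\sum_{b=0}^dP_b(z)f^b=0$ with $P_b\in\Z[z]$ and $P_0P_d\neq0$. Choose a disc in $\Z_p$ on which $v(P_0P_d)$ is bounded. For $k\in I$ in this disc, all conjugates of $f(k)$ have bounded valuation. The Weil numbers $f(k)/c$ then have bounded size and degree, so $f$ takes one value infinitely often.
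\end{proof}

\section{Families of meromorphic functions}\label{sec:family}

We now apply these results to the zeros and poles of a family. A series $\sum a_mT^m$ over a Tate algebra is \textit{entire} if $|a_m|\rho^m\to0$ for every $\rho>0$. By a \textit{disc} we mean a closed disc $z=k_0+p^Nz'$, $|z'|\leq1$, with $k_0\in\N$. A set of integers of density one still has density one in the coordinate $z'$, so Section~\ref{sec:weil} applies on every disc.

\begin{thm}\label{thm:family}
Let $L(z,T)=A(z,T)/B(z,T)$, where $A$ and $B$ are entire series over $K\langle z\rangle$ with constant term $1$. Let $M$ be a number field and $I\subset\N$ a set of density one. For $k\in I$, let $L_k\in M(T)$ satisfy $L_k(0)=1$, and let $Z_k$ be its set of reciprocal zeros and poles. Assume that there are constants $C$ and $R$ such that:
\begin{enumerate}
\item the elements of $Z_k$ are Weil numbers of size at most $Ck$;
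\item the multiplicative rank of $L_k$ is at most $R$;
\item for every $h$ and all sufficiently large $k\in I$, the functions $L_k(T)$ and $L(k,T)$ have the same reciprocal zeros and poles of valuation at most $h$, with the same multiplicities.
\end{enumerate}
Then the coefficients of $L$ generate a field of transcendence degree at most $R$ over $\Cp$.
\end{thm}

We keep these assumptions throughout the section. The group $\Gal(\bq/M)$ acts on the lattice $\langle Z_k\rangle/\text{torsion}$ through a finite group, whose order is bounded in terms of $R$ by Minkowski's theorem. Let $M_k$ be the fixed field of the kernel of this action. Then
\begin{equation}\label{eq:degree}
[M_k:\Q]\leq D
\end{equation}
with $D$ independent of $k$. Moreover, the conjugates over $M_k$ of an element of $Z_k$ differ from it by roots of unity.

\subsection{Local branches}

\begin{lem}\label{lem:branches}
There is a countable set $\Sigma\subset\Z_p$ with the following property. For $y\in\Z_p\setminus\Sigma$ and $h\in\N$, there are a disc $\Delta\ni y$, units $\alpha_1,\ldots,\alpha_s$ on $\Delta$ defined over a finite extension of $K$, and integers $a_i,b_i\geq0$, such that at every point $z$ of $\Delta$:
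\begin{itemize}
\item the $\alpha_i(z)$ are distinct;
\item the reciprocal zeros of valuation at most $h$ of $A(z,T)$ and of $B(z,T)$ are the $\alpha_i(z)$, with multiplicities $a_i$ and $b_i$ respectively.
\end{itemize}
\end{lem}

\begin{proof}
Fix $h$. Near any point of $\Z_p$, the parts of slope at most $h$ of the Newton polygons of $A$ and $B$ are constant. By Weierstrass preparation, the corresponding reciprocal zeros are the roots of two monic polynomials with analytic coefficients; compare \cite[\S A5]{Col}. Finitely many such discs cover $\Z_p$. On each of them, the squarefree part of the product of the two polynomials has nonzero discriminant. Away from the finitely many zeros of these discriminants, the assertion follows from the implicit function theorem. We take for $\Sigma$ the union of these finite sets over all $h$.
\end{proof}

We call the germs of the $\alpha_i$ the \textit{branches} at $y$. The \textit{order} of $\alpha_i$ is $a_i-b_i$, and a branch is \textit{essential} if its order is nonzero.

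\begin{lem}\label{lem:rank}
For $y\in\Z_p\setminus\Sigma$, any $R+1$ essential branches at $y$ are multiplicatively dependent modulo constants.
\end{lem}

\begin{proof}
Choose $h$ such that these branches are among the $\alpha_1,\ldots,\alpha_s$ of Lemma~\ref{lem:branches}. Let $\alpha$ be one of them. For large $k\in I\cap\Delta$, we have $\alpha(k)\in Z_k$ by (3). Its conjugates over $M_k$ belong to $Z_k$ and have the same valuation, so they are among the $\alpha_i(k)$. Hence $\alpha(k)$ has degree at most $sD$. In view of (1) and (2), Proposition~\ref{prop:dependence} applies.
\end{proof}

\subsection{A product formula}

The disc in Lemma~\ref{lem:branches} shrinks as $h$ grows. We next describe all essential branches on a single disc.

Choose $y_0\in\Z_p\setminus\Sigma$ and essential branches $\gamma_1,\ldots,\gamma_\rho$ at $y_0$, multiplicatively independent modulo constants, with $\rho$ as large as possible among all choices of $y_0$. By Lemma~\ref{lem:rank}, we have $\rho\leq R$. Fix a disc $\Delta\ni y_0$ given by Lemma~\ref{lem:branches} on which the $\gamma_i$ occur, and let $\cA$ be its Tate algebra over $\Cp$. We write $\gamma^e=\prod\gamma_i^{e_i}$.

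At each $y\in(\Delta\cap\Z_p)\setminus\Sigma$, the $\gamma_i$ are again independent essential branches. By maximality, every essential branch $\alpha$ at $y$ satisfies
\begin{equation}\label{eq:radical}
\alpha^N=\beta\gamma^e\quad\text{for some }N\geq1,\ e\in\Z^\rho,\ \beta\in\bq_p^\times.
\end{equation}
We call $Q\in1+T\cA[T]$ \textit{radical} if it is an irreducible factor of a polynomial $1-\beta\gamma^eT^N$ of this form. The leading coefficient of $Q$ is then a unit. Its reciprocal roots are distinct at every point, they are locally analytic, and they all have the same constant valuation $v_Q$.

\begin{lem}\label{lem:product}
There are integers $m_Q$ such that
$$L=\prod_{Q\text{ radical}}Q^{m_Q}\quad\text{in }\cA[[T]].$$
For each $h$, only finitely many $Q$ satisfy $m_Q\neq0$ and $v_Q\leq h$.
\end{lem}

\begin{proof}
Let $Q$ be radical, and let $\alpha$ be the germ of one of its reciprocal roots at a point $y\in(\Delta\cap\Z_p)\setminus\Sigma$. Any entire series $G$ over $\cA$ can be written as $QG_1+G_2$, with $G_1$ entire and $G_2$ a polynomial of degree less than $\deg Q$. Since $Q$ is irreducible over the fraction field of the principal ideal domain $\cA$, the germ $G(z,1/\alpha(z))$ vanishes if and only if $Q$ divides $G$.

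Let $m_Q$ be the exponent of $Q$ in $A$ minus its exponent in $B$. It follows that the order of $\alpha$ is $m_Q$, independently of $\alpha$ and $y$. Here a germ that is not a branch has order $0$. This proves the finiteness assertion, and shows that the product converges coefficientwise.

By \eqref{eq:radical}, every essential branch at $y$ is a reciprocal root of a radical polynomial. So the meromorphic functions $L(y,T)$ and $\prod Q(y,T)^{m_Q}$ on $\Cp$ have the same divisor. Both take the value $1$ at $T=0$, hence they are equal. As this holds for infinitely many $y$, the lemma follows.
\end{proof}

\subsection{The transcendence degree}

For $t\in\Q^\rho$ and large $k\in I\cap\Delta$, the Weil number $\gamma(k)^t$ is defined up to a root of unity. Put
$$\nu(t)=\limsup_{k\in I\cap\Delta}\frac{\|\gamma(k)^t\|}{k}.$$
By (1), we have $\nu(t)\leq C\sum|t_i|$, so $\nu$ extends to a seminorm on $\mathbb{R}^\rho$.

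Let $H$ be the group of units $f\in\cA^\times$ such that $f(k)\in M_k$ for all large $k\in I\cap\Delta$, and such that $f^N/\gamma^e$ is constant for some $N\geq1$ and $e\in\Z^\rho$. The rule $t(f)=e/N$ defines a homomorphism $t\colon H\to\Q^\rho$, whose kernel consists of constants.

\begin{lem}\label{lem:discrete}
For every $b$, the elements $f\in H$ with $\nu(t(f))\leq b$ span a finite-dimensional $\Cp$-vector space.
\end{lem}

\begin{proof}
Let $f\in H$, and write $f^N=c^N\gamma^e$. The constant $c$ is algebraic. For large $k\in I\cap\Delta$, the number $f(k)/c$ is a Weil number of size $\|\gamma(k)^{t(f)}\|$, and $f(k)$ has degree at most $D$ by \eqref{eq:degree}. Proposition~\ref{prop:gap}, applied on $\Delta$, gives $\varepsilon'>0$ such that $\nu(t(f))\geq\varepsilon'$ for every nonconstant $f\in H$. So distinct elements of $t(H)$ are at distance at least $\varepsilon'$ in the finite-dimensional normed space $\mathbb{R}^\rho/\ker\nu$. A ball contains only finitely many of them.
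\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Write $T\partial_T\log L=\sum_{m\geq1}S_mT^m$, and fix $m$. It suffices to show that $S_m$ is algebraic over $\Cp(\gamma_1,\ldots,\gamma_\rho)$.

We divide the radical polynomials with $m_Q\neq0$ into classes, two of them being in the same class if their reciprocal roots, as germs at $y_0$, differ by roots of unity. Each class $\cC$ is finite, and its members divide a common polynomial $1-gT^N$ with $g=\beta\gamma^e$. Put
$$f_\cC=\sum_{Q\in\cC}m_Q\sum_{Q(1/\alpha)=0}\alpha^m\in\cA.$$
By Lemma~\ref{lem:product}, we have $S_m=-\sum_\cC f_\cC$, and the series converges in $\cA$. As a germ, $f_\cC$ equals $s\alpha^m$, where $\alpha$ is one of the reciprocal roots and $s$ is a cyclotomic integer. Therefore
\begin{equation}\label{eq:power}
f_\cC^N=s^Ng^m.
\end{equation}

Let $\cC'$ be one of the finitely many other classes with the same valuation, and let $g'$ and $N'$ be the corresponding data. The function $g^{N'}/g'^N$ is not a constant root of unity. Its values at integers lie in a finite extension of $\Q_p$, so it is a root of unity at only finitely many integers.

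Let $k\in I\cap\Delta$ be large, and let $\xi$ be a reciprocal root of $Q(k,T)$ for some $Q\in\cC$. By the previous paragraph and (3), we have $\xi\in Z_k$, and $\prod_{Q\in\cC}Q(k,T)^{m_Q}$ is exactly the factor of $L_k$ whose reciprocal zeros and poles lie in $\xi\mu_\infty$. This coset is stable under $\Gal(\bq/M_k)$. Hence the factor lies in $M_k(T)$, and $f_\cC(k)\in M_k$. Moreover, $\xi^N=\beta\gamma(k)^e$ and $\|\xi\|\leq Ck$, so that $\nu(e/N)\leq C$.

Together with \eqref{eq:power}, this shows that every nonzero $f_\cC$ belongs to $H$ and satisfies $\nu(t(f_\cC))\leq Cm$. By Lemma~\ref{lem:discrete}, the $f_\cC$ span a finite-dimensional, hence closed, subspace of $\cA$. So $S_m$ is a finite linear combination of elements of $H$, each of which is algebraic over $\Cp(\gamma_1,\ldots,\gamma_\rho)$.
\end{proof}

\section{Unit root $L$-functions}\label{sec:unit}

Throughout this section, $\sF$ is irreducible, its determinant has finite order, and $G_\geom$ is infinite. By \cite[1.3.12]{Del80} and Schur's lemma, $G_\geom$ has finite index in the arithmetic monodromy group. We attach to $\sF$ a family as in Theorem~\ref{thm:family}, and show that its transcendence degree is infinite.

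\subsection{Slopes}

We regard $\bq$ as a subfield of $\bq_\ell$.

\begin{thm}[Lafforgue, Deligne, Abe, Kedlaya]\label{thm:companions}
\leavevmode
\begin{enumerate}
\item The eigenvalues of $\Frob_x$ on $\sF$, for closed points $x$ of $U$, are Weil numbers of complex absolute value $1$. The characteristic polynomials have coefficients in one number field \cite[VII.6, VII.7]{Laf}, \cite{Del12}.
\item For each embedding $\bq\to\bq_p$, there is an overconvergent $F$-isocrystal on $U$, with coefficients in a finite extension of $\Q_p$, which has the same characteristic polynomials. See \cite{Abe} for curves and \cite{Ked} in general.
\end{enumerate}
\end{thm}

Given an embedding, the \textit{slopes} at $x$ are the numbers $v(\alpha)/\deg x$, where $\alpha$ runs over the eigenvalues of $\Frob_x$. We apply the specialization theorem of Grothendieck and Katz \cite[2.3.1]{Kat79}, \cite{Cre} to the isocrystal. The Newton polygon is constant on a dense open subset, and at every point it lies on or above this generic polygon, with the same endpoints. By Noetherian induction, only finitely many slopes occur.

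The next lemma is essentially due to Koshikawa \cite{Kos}.

\begin{lem}\label{lem:slope}
For some embedding $\bq\to\bq_p$, the smallest generic slope is negative.
\end{lem}

\begin{proof}
The slopes at each point have sum $0$. If the lemma fails, all slopes vanish, at all points and for all embeddings. The Frobenius eigenvalues are then roots of unity of bounded degree, and hence of bounded order. By Chebotarev's theorem, the same holds for the eigenvalues of all elements of the arithmetic monodromy group. This reductive group then contains no nontrivial torus, so it is finite, a contradiction.
\end{proof}

We fix such an embedding. Let $s<0$ be the smallest generic slope and $r$ its multiplicity. Put $b=p^{-rs}$ and
$$\sG=\textstyle\bigwedge^r\sF\otimes b^{\deg}.$$
Let $M$ be a number field containing $b$ and the field of Theorem~\ref{thm:companions}. All slopes of $\sG$ are nonnegative. The slope $0$ occurs exactly on a dense open subset $U^\circ$, where it has multiplicity one. For $x\in U^\circ$, the corresponding eigenvalue is the \textit{unit root} $u_x$. There is $\eta>0$ such that all nonzero slopes of $\sG$ are at least $\eta$.

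\subsection{Adams operations}

For $k\geq1$, we put
$$L(\psi^k\sG,T)=\prod_{x\in|U|}\det\bigl(1-\Frob_x^k\,T^{\deg x}\mid\sG\bigr)^{-1}.$$

\begin{lem}\label{lem:adams}
The series $L(\psi^k\sG,T)$ is a product of at most $\binom nr$ factors $L(\sF^\lambda,b^kT)^{\pm1}$. It lies in $M(T)$, and its reciprocal zeros and poles are Weil numbers of size $O(k)$.
\end{lem}

\begin{proof}
The trace of $g^k$ on $\bigwedge^r$ is a symmetric sum of $\binom nr$ monomials in the eigenvalues of $g\in\mathrm{GL}_n$. Its product with the Vandermonde determinant is a sum of $\binom nr$ alternants. So it is a signed sum of at most $\binom nr$ Schur polynomials, which gives the first assertion. The series is therefore rational, and its coefficients lie in $M$.

Let $\alpha$ be a reciprocal zero or pole. By \cite[3.3.4]{Del80}, all its complex conjugates satisfy $\alpha\bar\alpha=p^{-2rsk}q^j$, for one integer $j\leq2\dim U$. At a finite place not above $p$, the Euler product has no zero or pole in the open unit disc. Hence $\alpha$ and $\bar\alpha$ are integral at all such places, and $\alpha$ is a Weil number. At the places above $p$, the slopes of $\sG$ are bounded below by a constant $-c$. The same argument gives $v(\sigma\alpha)\geq-ck$ for every $\sigma$, and the formula for $\alpha\bar\alpha$ gives an upper bound $O(k)$.
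\end{proof}

When $n=2$, we have $r=1$, and for $k\geq2$ the first assertion reads
\begin{equation}\label{eq:ranktwo}
L(\psi^k\sG,T)=\frac{L(\Sym^k\sF,b^kT)}{L(\Sym^{k-2}\sF\otimes\det\sF,b^kT)}.
\end{equation}

\subsection{Interpolation}

Let $K$ be a coefficient field for the isocrystal attached to $\sG$, large enough that its residue field contains $\Fq$ and that $v(K^\times)$ contains all the slopes. We replace $\Fq$ by the residue field of $K$, and $b$ and $\eta$ by the corresponding power and multiple. This replaces the reciprocal zeros and poles of an $L$-function by a subset of their powers, so multiplicative ranks do not increase. Let $\varpi$ be a uniformizer of $\mathcal{O}_K$.

Let $Y$ be a smooth affine variety over $\Fq$, and let $S$ be a weakly complete lift of it to $\mathcal{O}_K$, with a Frobenius lift $\sigma$. An \textit{overconvergent $\sigma$-module} is a finite free $S$-module with a $\sigma$-linear map $\varphi$. It is \textit{ordinary} if its $\varpi$-adic completion has a $\varphi$-stable filtration such that, on the $j$-th graded piece, $\varphi$ is $\varpi^j$ times a map with bijective linearization.

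\begin{thm}[{Grosse-Kl\"onne \cite[Thm.\,0.1]{GK}, building on Wan \cite{Wan}}]\label{thm:GK}
Consider an ordinary overconvergent $\sigma$-module on $Y$ whose piece of slope $0$ has rank one, with Frobenius eigenvalues $u_x$. Let $\mathfrak{X}$ be the rigid space of locally $K$-analytic characters of $\mathcal{O}_K^\times$. Then $\prod_{x\in|Y|}(1-\chi(u_x)T^{\deg x})^{-1}$ extends to a meromorphic function of $(\chi,T)$ on $\mathfrak{X}\times\mathbb{A}^1$ over $\Cp$.
\end{thm}

Choose $N\geq1$ such that $t^N\in1+p^2\mathcal{O}_K$ for all $t\in\mathcal{O}_K^\times$. We put $c_x=\log(u_x^N)$ and
\begin{equation}\label{eq:unit}
L(z,T)=\prod_{x\in|U^\circ|}\bigl(1-\exp(c_xz)\,T^{\deg x}\bigr)^{-1}\in K\langle z\rangle[[T]].
\end{equation}

\begin{prop}\label{prop:interpolation}
On some disc, $L(z,T)$ is a quotient of two entire series over $K$ with constant term $1$. For positive integers $k$ in this disc, $L(k,T)$ and $L(\psi^{Nk}\sG,T)$ have the same reciprocal zeros and poles of valuation less than $\eta Nk$, with the same multiplicities.
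\end{prop}

\begin{proof}
We first reduce to ordinary $\sigma$-modules. Let $Y$ be an integral locally closed subvariety of $U^\circ$. After shrinking, $Y$ is smooth and affine, and the isocrystal gives a free module over $S[1/p]$ with a $\sigma$-linear map $\varphi$. Let $\widehat S$ be the completed localization of $S$ at the prime ideal $(\varpi)$. Over $\widehat S[1/p]$ there is a slope filtration, and the piece of slope $v(\varpi^j)$ has a basis in which $\varphi$ has matrix $\varpi^j\Phi_j$, with $\Phi_j$ invertible over $\widehat S$; see \cite[\S2.6]{Kat79}.

We lift these bases and rescale the blocks by powers of $\varpi$. The matrix of $\varphi$ becomes congruent to $\mathrm{diag}(\varpi^j\Phi_j)$ modulo an arbitrarily high power of $\varpi$. This congruence persists for every sufficiently close basis. After shrinking $Y$ again, it therefore holds in a basis over $S[1/p]$, with the $\Phi_j$ invertible over $S$. The matrix now has entries in $S$, and its Newton and Hodge polygons agree at every point. By the Newton--Hodge decomposition \cite[\S2.4]{Kat79}, it defines an ordinary overconvergent $\sigma$-module.

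By Noetherian induction, $U^\circ$ is a finite disjoint union of such $Y$. The characters $t\mapsto\exp(z\log t^N)$ form a disc in $\mathfrak{X}$. By Theorem~\ref{thm:GK}, the function $L$ is meromorphic on the product of the closed unit disc with $\mathbb{A}^1$. This space is quasi-Stein, so $BL=A$ for entire series $A$ and $B\neq0$ over $\Cp\langle z\rangle$. Dividing by a power of $T$, we may assume that $B(z,0)\neq0$. Applying a suitable continuous $K$-linear form $\Cp\to K$ to the coefficients, we may also assume that $A$ and $B$ are defined over $K$. It remains to restrict to a disc on which $B(z,0)$ is a unit, and to divide by this unit.

Finally, the quotient $L(\psi^{Nk}\sG,T)/L(k,T)$ is the Euler product formed with the eigenvalues of positive slope. It converges and has no zeros for $|T|_p<p^{\eta Nk}$.
\end{proof}

\subsection{Independence of the unit roots}

\begin{lem}\label{lem:unitroots}
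The unit roots $u_x$ generate a group of infinite rank.
\end{lem}

\begin{proof}
Suppose not. Then a power of each $u_x$ lies in the group $\Gamma$ generated by finitely many of them. Let $v_1,\ldots,v_t$ be valuations of $\bq$ extending the places above $p$ of the number field $\Q(\Gamma)$. An element of $\Gamma$ on which all the $v_j$ vanish is a root of unity.

For each $v_j$, only finitely many slopes occur. So the vector $(v_j(u_x)/\deg x)_j$ takes finitely many values. It follows that there are Weil numbers $w_1,\ldots,w_d$, of valuation $0$, such that each $u_x$ has the form $\zeta_xw_i^{\deg x}$ with $\zeta_x$ a root of unity. The $u_x$ have bounded degree, so the orders of the $\zeta_x$ divide a fixed integer $a$.

Put $\delta_i=w_i/b$. These are $\ell$-adic units. The continuous class function
$$g\longmapsto\prod_i\det\bigl(g^a-\delta_i^{a\deg g}\mid\textstyle\bigwedge^r\sF\bigr)$$
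on $\pi_1(U)$ vanishes at $\Frob_x$ for all $x\in|U^\circ|$. By Chebotarev's theorem, it vanishes identically. Let $e$ be the index of $G_\geom$ in the arithmetic monodromy group. The images of the elements of degree $e$ are Zariski dense in $G_\geom$, which contains the identity. Hence $\delta_i^{ae}=1$ for some $i$. This is impossible, because $v(\delta_i)=-v(b)<0$.
\end{proof}

\begin{prop}\label{prop:trdeg}
The coefficients of the series \eqref{eq:unit} generate a field of infinite transcendence degree over $\Cp$.
\end{prop}

\begin{proof}
The coefficient of $T^m$ in $T\partial_T\log L$ is
$$S_m(z)=\sum_{\deg x\mid m}\deg x\cdot\exp\Bigl(\frac{m\,c_x}{\deg x}\,z\Bigr).$$
Distinct exponentials are linearly independent. So we may regard $S_m$ as an element of the group algebra of the torsion-free group generated by the $c_x$, which is an integral domain. No exponent cancels, because the coefficients are positive integers.

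By Lemma~\ref{lem:unitroots}, the $c_x$ span a $\Q$-vector space of infinite dimension. Hence, for infinitely many $m$, some exponent of $S_m$ lies outside the span of the exponents of $S_1,\ldots,S_{m-1}$. Choose a $\Q$-linear form which vanishes on this span and is positive on that exponent. For the resulting grading, $S_1,\ldots,S_{m-1}$ are homogeneous of degree $0$, while the top component of $S_m$ has positive degree. So $S_m$ is transcendental over $\Cp(S_1,\ldots,S_{m-1})$.
\end{proof}

\section{Multiplicative ranks of moments}\label{sec:proofs}

We now combine the last two sections and deduce the statements of the introduction.

\begin{prop}\label{prop:adams}
Let $\sF$ and $\sG$ be as in Section~\ref{sec:unit}. There is no $R$ such that $L(\psi^k\sG,T)$ has multiplicative rank at most $R$ for almost all $k$.
\end{prop}

\begin{proof}
Suppose that $R$ exists. We apply Theorem~\ref{thm:family} to the series \eqref{eq:unit}, on the disc of Proposition~\ref{prop:interpolation}, with $L_k=L(\psi^{Nk}\sG,T)$. Conditions (1) and (3) hold by Lemma~\ref{lem:adams} and Proposition~\ref{prop:interpolation}, and (2) is our assumption. The conclusion contradicts Proposition~\ref{prop:trdeg}.
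\end{proof}

Every irreducible sheaf can be written as $\sF=\sF_0\otimes a^{\deg}$, where $\det\sF_0$ has finite order \cite[1.3.4]{Del80}. Then $L(\sF^\lambda,T)=L(\sF_0^\lambda,a^{|\lambda|}T)$, so the twist changes multiplicative ranks by at most one. In the proofs of both theorems, we may therefore assume that $\det\sF$ has finite order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G_\geom$ is finite, then so is the arithmetic monodromy group, and $\sF$ becomes trivial on a finite \'etale Galois cover $U'\to U$. All the reciprocal zeros and poles of the $L(\sF^\lambda,T)$ are then among the Frobenius eigenvalues on $H^*_c(U'\otimes_{\Fq}\overline{\mathbb{F}}_q,\bq_\ell)$. So (1) implies (2). Clearly (2) implies (3).

Assume that (3) holds and that $G_\geom$ is infinite. By Lemma~\ref{lem:adams}, the multiplicative rank of $L(\psi^k\sG,T)$ is bounded, contrary to Proposition~\ref{prop:adams}.
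\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranktwo}]
Suppose that $L(\Sym^k\sF,T)$ has multiplicative rank at most $R$ for almost all $k$. If $\det\sF$ is geometrically trivial, as it is for elliptic curves and Kloosterman sums, then \eqref{eq:ranktwo} contradicts Proposition~\ref{prop:adams} at once.

In general, we interpolate the symmetric powers themselves. Let $d_x=\det(\Frob_x\mid\sG)$. We have $d_x=\epsilon_xb^{2\deg x}$, where $\epsilon=\det\sF$ has finite order, and we take $K$ large enough to contain the values of $\epsilon$. For $x\in U^\circ$, the eigenvalues on $\Sym^k\sG$ are the $u_x^k(d_x/u_x^2)^j$ with $0\leq j\leq k$. Put
$$L^*(z,T)=\prod_{j\geq0}\ \prod_{x\in|U^\circ|}\bigl(1-\exp(c_xz)(d_x/u_x^2)^jT^{\deg x}\bigr)^{-1}.$$
This is the $L$-function of the infinite symmetric power, that is, of Wan's limiting $\sigma$-module. On each ordinary stratum, the trace formula for this module expresses it as a quotient of Fredholm determinants, which are entire in $T$ and analytic in the weight; this is the result from which Theorem~\ref{thm:GK} is derived in \cite{Wan,GK}. As in Proposition~\ref{prop:interpolation}, on some disc $L^*$ is a quotient of entire series over $K$ with constant term $1$. Comparing Euler products, $L^*(k,T)$ and $L(\Sym^{Nk}\sG,T)$ have the same reciprocal zeros and poles of valuation less than $\eta Nk$. The proof of Lemma~\ref{lem:adams} shows that those of the latter function are Weil numbers of size $O(k)$. By Theorem~\ref{thm:family}, the coefficients of $L^*$ generate a field of finite transcendence degree.

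The coefficient of $T^m$ in $T\partial_T\log L^*$ is
$$\sum_{x\in U^\circ(\mathbb{F}_{q^m})}\frac{\exp(c(x)z)}{1-\omega(x)},$$
where $c(x)$ and $\omega(x)$ are obtained from the Frobenius over $\mathbb{F}_{q^m}$ in the same way as $c_x$ and $d_x/u_x^2$. The algebraic number $\omega(x)\neq1$ has complex absolute value $1$, so $1/(1-\omega(x))$ has real part $1/2$. Hence no exponent cancels. The proof of Proposition~\ref{prop:trdeg} now shows that the transcendence degree is infinite, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elliptic}]
Let $U$ be the locus of good reduction, and $\sF$ the sheaf formed by the first cohomology of the fibres. It has $G_\geom=\mathrm{SL}_2$ by \cite[3.5.5]{Del80}. The functions $L(\Sym^kE,T)$ and $L(\Sym^k\sF,T)$ differ by the Euler factors at the bad places. The eigenvalues occurring at such a place are monomials in the two eigenvalues of a Frobenius lift on $\sF$. So the multiplicative rank of $L(\Sym^k\sF,T)$ is $r_k(E)+O(1)$, and Theorem~\ref{thm:ranktwo} gives the first assertion.

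The Weil numbers in a number field are determined, up to roots of unity, by their valuations at the places above $p$. Their rank is thus at most the degree of the field, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formulas}]
Write $L(\sF^\lambda,T)=\prod_\alpha(1-\alpha T)^{m_\alpha}$ with distinct $\alpha$ and $m_\alpha\neq0$. Then $S^\lambda(q^m)=-\sum m_\alpha\alpha^m$. The sequences $(\alpha^m)_{m\geq1}$ are linearly independent, so each $\alpha$ is a monomial in $\beta_1,\ldots,\beta_R$. Condition (3) of Theorem~\ref{thm:main} follows. For $n\geq2$, the sheaf $\mathrm{Kl}_n$ is geometrically irreducible and has nontrivial unipotent local monodromy at $0$ \cite{Kat88}, so its geometric monodromy group is infinite.
\end{proof}

\end{document}
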